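\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,times}
\usepackage{algorithm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\newcommand{\Cut}{\textbf{Cut}}
\newcommand{\Induce}{\textbf{Induce}}
\newcommand{\Probe}{\textbf{Probe}}
\newcommand{\Lead}{\textbf{Lead}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator*{\argmax}{argmax}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}

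\title{Nudge and Learn:\\ Near-Optimal Query Complexity for Revealed Preferences Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A leader posts prices for $d$ goods. A follower with an unknown, strongly concave utility responds, and the leader sees only the response and his own payoff. Roth, Ullman and Wu showed that if this payoff is concave in the follower's action, then $\alpha$-optimal prices can be found from $\tilde O(d^{9.5}/\alpha^4)$ observations, or from $\tilde O(d^{6.5})$ exact ones. With the best subroutines now available, their scheme needs $\tilde O(d^3)$.

We give an efficient algorithm that needs $O(d^2\log^2(d/\alpha))$ observations. This is optimal up to logarithmic factors, even for profit maximization against a known CES buyer. Thus steering the follower through prices takes, up to logarithms, no more queries in the worst case than dictating her action. The algorithm requires no smoothness and tolerates inverse-polynomial adversarial noise. It also does not require the response to maximize any function, so it applies to many followers playing a strongly monotone game with no potential.
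\end{abstract}

\section{Introduction}
We begin with two problems posed by Roth, Ullman and Wu~\cite{RUW16}.
\begin{enumerate}
\item \textbf{Pricing for an unknown buyer.} In each round a producer announces prices $p\in\RR^d_+$. A consumer with an unknown concave valuation $v$ buys the bundle $x$ maximizing $v(x)-\ip px$. The producer sees $x$ and his profit $\ip px-c(x)$, where the convex cost $c$ is also unknown. How many rounds does he need to find nearly optimal prices?
\item \textbf{Tolling an unknown network.} In each round an authority sets tolls on $m$ roads with unknown latencies. It sees the equilibrium flow and the total delay. How many rounds does it need to nearly minimize the delay?
\end{enumerate}
Both are Stackelberg games in which the leader's objective is not concave in his own action. The insight of~\cite{RUW16} is that, under natural conditions, it is concave in the \emph{follower's} action. Their algorithm runs a zeroth-order optimization method over the follower's actions. Whenever that method asks for a function value, an inner loop searches for prices that induce the requested action.

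The cost of this scheme is a product. Cutting planes induce one action with $\tilde O(d)$ observations, and zeroth-order optimization takes $\tilde\Theta(d^2)$ function values~\cite{Pro96,LSV18,Ker26,ZZQL26}. To get below $d^3$, we would like to induce one action and then learn the slope of the objective there from small price changes, accepting whatever responses they produce. But those responses need not be informative.

\begin{example}\label{ex:stuck}
Let $v(x)=\sqrt{x_1}+\sqrt{x_2}+2\sqrt{\min(x_1,x_2)}$ on $[0,2]^2$. At all prices near $(1,1)$ the consumer buys $x_1=x_2=4/(p_1+p_2)^2$. No number of small price changes will tell the producer what happens to his cost when one good is substituted for the other.
\end{example}

Smoothing the valuation does not remove the difficulty, since the response can remain arbitrarily stiff in some directions. Nor can the leader assume that the response is approximately linear at the scale of his experiments. We show that small price changes nevertheless suffice, provided that they are made around a random action and in adaptively chosen directions.

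\subsection{Our Results and Techniques}
Our main result (Theorem~\ref{thm:main}) finds $\alpha$-optimal prices with $O(d^2\log^2(d/\alpha))$ observations. All other parameters, including the modulus of strong concavity and the failure probability, enter only inside the logarithm.
\begin{center}
\begin{tabular}{ll}
\hline
Method & Observations\\ \hline
\cite{RUW16}, general theorem & $\tilde O(d^{9.5}/\alpha^4)$\\
\cite{RUW16}, ellipsoid variant with exact feedback & $\tilde O(d^{6.5})$\\
The same scheme with subroutines from \cite{Vai96,LSV18} & $\tilde O(d^3)$\\
\textbf{Theorem~\ref{thm:main}} & $O(d^2\log^2(d/\alpha))$\\
Lower bound at $\alpha=\Theta(d^{-1/2})$ (Theorem~\ref{thm:lower}, using \cite{ZZQL26}) & $\Omega(d^2/\log d)$\\ \hline
\end{tabular}
\end{center}
We have not seen the third line stated, but it is a routine substitution and we regard it as the bound to beat.

The theorem also covers a larger class of games. The follower's utility and the leader's objective need only be bounded, rather than Lipschitz, H\"older or differentiable. In place of utility maximization we use only a strong form of the law of demand. This admits equilibria of games with no potential function, such as routing games in which the delay on one road depends asymmetrically on the traffic on others.

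The algorithm computes a supergradient of the leader's objective, with respect to the follower's action, from $\tilde O(d)$ observations. There are two ingredients.

The first is that the behavior in Example~\ref{ex:stuck} is rare. The map from actions to the prices that induce them is monotone, up to sign. We prove that a bounded monotone map varies little over an \emph{entire} small ball around a random point, with constants polynomial in $d$ (Lemma~\ref{lem:regular}). At such a point, lowering prices in any direction $u$ moves the response noticeably along $u$.

The response may move much further in other directions, so this alone does not say that $d$ experiments give a well-conditioned linear system. The second ingredient is to always push in the direction in which the responses so far have moved least. A determinant argument shows that after $\tilde O(d)$ pushes the responses have moved in every direction. Least squares then recovers the supergradient, and an outer cutting plane method needs only $\tilde O(d)$ of these.

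There are three limits to the comparison with~\cite{RUW16}. Our near-quadratic bound tolerates inverse-polynomial noise, but much less of it than their general theorem does; over their full range of noise we obtain only $\tilde O(d^{5.5})$ (Proposition~\ref{prop:noisy}). Our tolling application is for acyclic networks. Finally, we do not treat their stochastic principal-agent model.

\subsection{Related Work}
The model, the change of variables from prices to actions, the use of homogeneity, and the restriction to interior actions are all due to Roth, Ullman and Wu~\cite{RUW16}. Bhaskar, Ligett, Schulman and Swamy~\cite{BLSS14} used the ellipsoid method to induce target flows, and our inducing step is a variant of theirs and of the one in the appendix of~\cite{RUW16}. Barman, Bhaskar and Swamy~\cite{BBS15} independently found the two-level scheme for tolling with polynomial latencies.

Later work on revealed preferences mostly changed the objective or the information available. Roth, Slivkins, Ullman and Wu~\cite{RSUW17} maximize welfare with random buyers. Ji, Mehta and Telgarsky~\cite{JMT18} avoid the inner loop for welfare maximization and treat profit for separable valuations and costs, but they assume that the cost function is known. Zeroth-order methods that work directly in the leader's action space~\cite{MCSRM23,FP26} apply to more general games, but their guarantees concern stationary points.

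Our outer loop follows Lee, Sidford and Vempala~\cite{LSV18}, who feed finite differences taken near a random point to a cutting plane method. Building on Bubeck and Eldan~\cite{BE16}, they show that the gradient of a convex function is nearly constant on average over most small boxes. They choose their evaluation points and we cannot, so we need a bound at every point of a ball, and for maps that are not gradients. For subdifferentials, a bound of this kind was proved by Carlier, Delalande and M\'erigot~\cite{CDM24}. Lemma~\ref{lem:regular} is a quantitative relative of Mignot's theorem that monotone maps are differentiable almost everywhere~\cite{Mig76}, and its proof uses Minty's change of variables~\cite{Min62}. The determinant argument is familiar from linear bandits~\cite{DHK08}.

Near-quadratic lower bounds for convex optimization from exact values were proved recently by Kerger~\cite{Ker26} for deterministic algorithms, and by Zhang, Zhang, Qi and Lin~\cite{ZZQL26} for randomized ones. Our lower bound is a reduction from the latter.

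\section{Preliminaries}
Norms are Euclidean, $B(x,r)$ is a closed ball, and $\Int C$ is the interior of $C$. The \emph{oscillation} of a function is its supremum minus its infimum. We write $\partial\psi(x)$ for the set of supergradients of a concave function $\psi$. If $\psi$ has oscillation at most $V$ on $\Int C$ and $x\in\Int C$, then $\partial\psi(x)$ is nonempty, and moving from $x$ in the direction $-g$ shows that
\begin{equation}\label{eq:gradbound}
\|g\|\le V/\dist(x,\partial C)\qquad\text{for all }g\in\partial\psi(x).
\end{equation}
We work with real arithmetic, and known convex sets are given by separation oracles. An algorithm is \emph{efficient} if its number of arithmetic operations, random samples, eigenvector computations and oracle calls is polynomial in $d$ and in the logarithms of the other parameters.

\subsection{Cutting Planes}
We use Vaidya's method in the following form; see also~\cite{LSW15}.
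\begin{theorem}[\cite{Vai96}]\label{thm:cut}
For $0<\eps\le D/2$ there is an efficient deterministic procedure $\Cut(D,\eps)$ that runs for at most $N(D,\eps)=O(d\log(dD/\eps))$ steps. In step $j$ it proposes $w_j\in\RR^d$ and receives a nonzero answer $h_j\in\RR^d$. Whatever the answers are, when it halts the set
\[
\{x\in B(0,D): \ip{h_j}{x-w_j}\ge0\text{ for all }j\}
\]
contains no ball of radius $\eps$.
\end{theorem}
To \emph{separate} a proposal $w$ from a closed convex set $Q\not\ni w$ means to answer with some $h\neq0$ such that $\ip h{x-w}\ge0$ for all $x\in Q$.

\subsection{Strong Concavity}
A function $\phi$ is \emph{$\sigma$-strongly concave} if $\phi+\frac\sigma2\|\cdot\|^2$ is concave. If $x$ maximizes such a function over a convex set $C$, then
\begin{equation}\label{eq:growth}
\phi(x)-\phi(x')\ge\tfrac\sigma2\|x-x'\|^2\qquad\text{for all }x'\in C.
\end{equation}

\subsection{Monotone Maps Near a Random Point}
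A set-valued map $G$ is \emph{monotone} if $\ip{g-g'}{y-y'}\ge0$ whenever $g\in G(y)$ and $g'\in G(y')$. For example, $-\partial\psi$ is monotone when $\psi$ is concave.

\begin{definition}
A point $z$ is \emph{$(M,t)$-regular} for $G$ if $\|g'-g\|\le Mt$ for all $g\in G(z)$, all $y\in B(z,t)$ and all $g'\in G(y)$.
\end{definition}
The maps $G$ and $-G$ have the same regular points.

\begin{lemma}\label{lem:regular}
Let $G$ be a monotone map on $B(w,2\rho)\subset\RR^d$ whose values are nonempty subsets of $B(0,L)$. Let $\beta\in(0,1)$, $M=32d^2L/(\beta\rho)$ and $0<t\le 2L/M$. Then a uniformly random $z\in B(w,\rho)$ is $(M,t)$-regular for $G$ with probability at least $1-\beta$.
\end{lemma}
\begin{proof}
Put $\lambda=4d/M$ and $s=2dt$, so that $s\le\lambda L=\beta\rho/(8d)$. For $g\in G(y)$ and $g'\in G(y')$, monotonicity gives
\begin{equation}\label{eq:minty}
\|(y+\lambda g)-(y'+\lambda g')\|^2\ge\|y-y'\|^2+\lambda^2\|g-g'\|^2 .
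\end{equation}
Hence the map $y+\lambda g\mapsto y$ is well defined and $1$-Lipschitz. By Kirszbraun's theorem it extends to a $1$-Lipschitz map $J\colon\RR^d\to\RR^d$. Let $\Omega=B\bigl(w,(1+\frac\beta{4d})\rho\bigr)$ and
\[
\mu(z)=\frac{\vol\{\xi\in\Omega:\|J(\xi)-z\|\le s\}}{\vol B(0,s)}.
\]
By Fubini's theorem $\int_{\RR^d}\mu=\vol\Omega$. So for uniform $z\in B(w,\rho)$,
\[
\mathbb E\,\mu(z)\le\Bigl(1+\frac\beta{4d}\Bigr)^d\le e^{\beta/4}\le1+\frac\beta2 .
\]

Now fix $z\in B(w,\rho)$. For $y\in B(z,t)$ and $g'\in G(y)$, the ball $B(y+\lambda g',\,s-\|y-z\|)$ lies in $B(z,s+\lambda L)\subseteq\Omega$, and $J$ maps it into $B(z,s)$. Taking $y=z$ shows that $\mu(z)\ge1$.

Suppose that $z$ is not regular, as witnessed by $g$, $y$ and $g'$. By~\eqref{eq:minty}, the centers of $B(z+\lambda g,s)$ and $B(y+\lambda g',s-t)$ are more than $\lambda Mt=2s$ apart. The two balls are therefore disjoint, and
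\[
\mu(z)\ge1+\Bigl(1-\frac1{2d}\Bigr)^d\ge\frac32 .
\]
By Markov's inequality for the nonnegative variable $\mu(z)-1$, the event $\mu(z)\ge3/2$ has probability at most $\beta$.
\end{proof}

\section{Profit Maximization From Revealed Preferences}\label{sec:profit}
\subsection{The Model and Problem Setup}
The producer may post any prices in $\cP=\RR^d_+$. The consumer's purchase and the producer's profit are
\[
x^*(p)=\argmax_{x\in C}\bigl(v(x)-\ip px\bigr),\qquad U(p)=\ip p{x^*(p)}-c(x^*(p)).
\]
For the analysis we define these for every $p\in\RR^d$. Let $\OPT=\sup_{p\in\cP}U(p)$. The producer does not know $v$ or $c$. He knows $C$ and the parameters $\bar x,r,R,V,\sigma$ below.

\begin{assumption}[Feasible bundles]\label{ass:C}
The set $C\subset\RR^d_+$ is compact and convex, contains $0$, and satisfies $B(\bar x,r)\subseteq C\subseteq B(\bar x,R)$.
\end{assumption}
\begin{assumption}[Cost]
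On $C$, the function $c$ is continuous and convex, with oscillation at most $V/2$.
\end{assumption}
\begin{assumption}[Valuation]\label{ass:v}
The function $v\colon\RR^d_+\to\RR_+$ is non-decreasing and homogeneous of some unknown degree $k\ge0$. On $C$ it is continuous and $\sigma$-strongly concave, with oscillation at most $V/2$.
\end{assumption}
The assumptions of~\cite{RUW16} imply these once $C$ is replaced by its closure, since their H\"older and Lipschitz conditions bound the oscillations.

An \emph{observation} at $p$ is a pair $(\tilde x,\tilde U)$. It is \emph{$\nu$-accurate} if
\[
\|\tilde x-x^*(p)\|\le\nu R\qquad\text{and}\qquad|\tilde U-U(p)|\le\nu V.
\]
The errors may be chosen by an adaptive adversary. For a target accuracy $\alpha>0$ and failure probability $\delta\in(0,1)$, our bounds are stated in terms of
\[
\Lambda=\max\Bigl\{2,\ d,\ \frac Rr,\ \frac V{\sigma R^2},\ \frac V\alpha,\ \frac1\delta\Bigr\}.
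\]

\subsection{An Overview of Our Solution}
\begin{enumerate}
\item We isolate three properties of $x^*$ and $U$. The later steps use nothing else about the market.
\item We induce a target bundle with $O(d\log\Lambda)$ observations.
\item At a randomly perturbed target, we compute a supergradient of the profit with $O(d\log\Lambda)$ further observations.
\item We pass $O(d\log\Lambda)$ such supergradients to a cutting plane method over bundles.
\end{enumerate}

\subsection{Three Properties of Demand and Profit}
Let $P^*(x)=\{p\in\RR^d:x^*(p)=x\}$ be the set of prices that induce $x$.
\begin{description}
\item[(P1) Law of demand.] For all $p,q\in\RR^d$,
\[
\ip{x^*(p)-x^*(q)}{q-p}\ge\sigma\|x^*(p)-x^*(q)\|^2 .
\]
\item[(P2) Interior points can be induced.] For $x\in\Int C$, the set $P^*(x)$ is a nonempty subset of $\cP$, and its elements have norm at most $V/\dist(x,\partial C)$.
\item[(P3) Concavity in the response.] There is a concave $\psi\colon\Int C\to\RR$ with oscillation at most $V$ such that $U(p)=\psi(x^*(p))$ whenever $x^*(p)\in\Int C$, and $U(p)\le\sup\psi$ for all $p\in\cP$.
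\end{description}
By (P1), the map $x^*$ is $(1/\sigma)$-Lipschitz and $-P^*$ is monotone. By (P2) and (P3), $\OPT=\sup\psi$. For differentiable $v$ the next lemma is essentially in~\cite{RUW16}.

\begin{lemma}\label{lem:props}
Under Assumptions~\ref{ass:C}--\ref{ass:v}, properties (P1)--(P3) hold with $\psi=kv-c$. Moreover $U(p)\le kv(x^*(p))-c(x^*(p))$ for every $p$.
\end{lemma}
\begin{proof}
Apply~\eqref{eq:growth} to $v-\ip p\cdot$ with $x'=x^*(q)$, and to $v-\ip q\cdot$ with $x'=x^*(p)$. The sum of the two inequalities is (P1).

For interior $x$ we have $P^*(x)=\partial v(x)$. These vectors are nonnegative because $v$ is non-decreasing, so (P2) follows from~\eqref{eq:gradbound}.

Let $x=x^*(p)$. Since $0\in C$, the function $s\mapsto s^kv(x)-s\ip px$ is maximized over $(0,1]$ at $s=1$. Differentiating gives $\ip px\le kv(x)$. If $x$ is interior, then $s$ may also exceed $1$ slightly, and equality holds. The function $kv-c$ is concave and continuous on $C$, so its maximum equals its supremum over $\Int C$. Finally, $v$ is not constant, so $v(y)>0$ for some $y\in C$. Concavity gives $2^{-k}v(y)=v(y/2)\ge v(y)/2$. Hence $k\le1$, and $\psi$ has oscillation at most $V$.
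\end{proof}

\paragraph{Normalization and parameters.}
Replace $x$ by $(x-\bar x)/R$, $p$ by $Rp/V$, and $U$ by $U/V$. This preserves (P1)--(P3), and changes $(r,R,V,\sigma,\alpha)$ into $(r/R,1,1,\sigma R^2/V,\alpha/V)$. We may also decrease $\sigma$ and $\alpha$. So in the algorithms and proofs of this section we assume
\[
B(0,r)\subseteq C\subseteq B(0,1),\qquad V=1,\qquad \sigma\le1,\qquad\alpha\le1.
\]
Set
\begin{gather*}
\theta=\frac\alpha8,\qquad T=N(1,\theta r),\qquad\beta=\frac\delta{2T},\qquad L=\frac2{\theta r},\qquad\rho=\frac\theta L,\\
M=\frac{32d^2L}{\beta\rho},\qquad\kappa=\frac{4M}\sigma,\qquad t=\kappa^{-6},\qquad\nu=\kappa^{-14}.
\end{gather*}
Then $\kappa\le\Lambda^{O(1)}$. The numerical comparisons below all follow from
\begin{equation}\label{eq:kappa}
\kappa\ge\frac{128d^2L}{\sigma\rho},\qquad \kappa\ge4M,\qquad M\ge L\ge16,\qquad \rho\le\theta\le\tfrac18 .
\end{equation}
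We assume throughout that observations are $\nu$-accurate.

Call $z$ \emph{deep} if $B(z,1/L)\subseteq C$. At a deep point, all inducing prices and all supergradients of $\psi$ have norm at most $L$. If $w\in(1-\theta)C$, then $B(w,\theta r)\subseteq C$. Since $\theta r=2/L$ and $2\rho\le1/L$, every point of $B(w,2\rho)$ is then deep.

\subsection{Converting Bundles to Prices}
By the law of demand, excess demand points toward the prices that induce the target. This gives a cut in price space.

\begin{algorithm}[h]
\caption{Inducing a target bundle: $\Induce(z)$}
Let $Q=\cP\cap B(0,2L)$. Run $\Cut(2L,\nu)$, and treat each proposal $p$ as follows.
\begin{enumerate}
\item If $p\notin Q$, separate $p$ from $Q$.
\item Otherwise post $p$ and observe $(\tilde x,\tilde U)$. If $\|\tilde x-z\|\le t/4$, stop and return $(p,\tilde x,\tilde U)$. If not, answer $\tilde x-z$.
\end{enumerate}
\end{algorithm}

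\begin{lemma}\label{lem:induce}
If $z$ is deep, then $\Induce(z)$ makes $O(d\log\kappa)$ observations and returns a price vector $p\in\cP$ with $\|x^*(p)-z\|\le t/2$.
\end{lemma}
\begin{proof}
A returned vector satisfies $\|x^*(p)-z\|\le t/4+\nu\le t/2$, and $N(2L,\nu)=O(d\log\kappa)$. It remains to show that some vector is returned.

Fix $p_z\in P^*(z)$ and let $q\in B(p_z,\nu)$. Then $\|q\|\le2L$ and $\|x^*(q)-z\|\le\nu/\sigma<1/L$. Thus $x^*(q)$ is interior, and $q\in Q$ by (P2). So no answer in step 1 removes $q$.

If $p$ is posted and not returned, then $\|x^*(p)-z\|\ge t/4-\nu\ge t/8$. Using (P1), $\|p_z-p\|\le3L$ and $\|\tilde x-z\|\le3$, we get
\[
\ip{\tilde x-z}{q-p}\ge\ip{x^*(p)-z}{p_z-p}-3L\nu-3\nu\ge\frac{\sigma t^2}{64}-6L\nu=\nu\Bigl(\frac{\sigma\kappa^2}{64}-6L\Bigr)>0 .
\]
So no answer in step 2 removes $q$ either. If $\Cut$ ran to its end, the whole ball $B(p_z,\nu)$ would survive, contradicting Theorem~\ref{thm:cut}.
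\end{proof}

\subsection{Converting Price Changes to Supergradients}
This is the step that saves a factor of $d$. It calls $\Induce$ once, and every further data point costs a single observation.

\begin{algorithm}[h]
\caption{Estimating a supergradient: $\Probe(z)$}
\begin{enumerate}
\item Let $(p_0,\tilde x_0,\tilde U_0)=\Induce(z)$, let $n=d\lceil6\log_2\kappa\rceil$, and let $A_0$ be the $d\times d$ zero matrix.
\item For $i=1,\dots,n$:
\begin{enumerate}
\item let $u_i$ be a unit eigenvector for the least eigenvalue of $A_{i-1}$;
\item post $p_i=p_0-3Mt\,u_i$ and observe $(\tilde x_i,\tilde U_i)$;
\item set $y_i=\tilde x_i-\tilde x_0$, \ $\Delta_i=\tilde U_i-\tilde U_0$ \ and \ $A_i=A_{i-1}+y_iy_i^\top$.
\end{enumerate}
\item Let $\hat g=A_n^{-1}\sum_i\Delta_iy_i$, or $\hat g=0$ if $A_n$ is singular. Return $(\hat g,p_0,\tilde U_0)$.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:probe}
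Let $w\in(1-\theta)C$ and let $z$ be uniform in $B(w,\rho)$. Then $\Probe(z)$ makes $O(d\log\kappa)$ observations, all at prices in $\cP$. With probability at least $1-2\beta$, its output satisfies $\|\hat g-g\|\le\theta$ for every $g\in\partial\psi(z)$.
\end{theorem}

We first show that at a regular point the consumer reacts to a price change in every direction.

\begin{lemma}\label{lem:push}
Let $z$ be deep and $\|x^*(p_0)-z\|\le t/2$. For a unit vector $u$, put $q=p_0-3Mt\,u$ and $y=x^*(q)-x^*(p_0)$.
\begin{enumerate}
\item[(a)] We have $\|y\|\le\frac34\kappa t$, \ $x^*(q)\in B(z,\kappa t)$ \ and \ $q\in\cP$.
\item[(b)] If $z$ is $(M,t)$-regular for $P^*$, then $\ip uy\ge t/(3\kappa)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $x^*$ is $(1/\sigma)$-Lipschitz, $\|y\|\le3Mt/\sigma=\frac34\kappa t$. Hence $\|x^*(q)-z\|\le\kappa t<1/L$, so $x^*(q)$ is interior and $q\in\cP$ by (P2).

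For (b), fix $p_z\in P^*(z)$. The vector $p_0$ induces a point of $B(z,t)$, so regularity gives $\|p_0-p_z\|\le Mt$. Then $\|q-p_z\|\ge2Mt$, and by regularity again $q$ cannot induce a point of $B(z,t)$. Therefore $\|y\|\ge t/2$. Now (P1) gives $3Mt\ip uy\ge\sigma t^2/4$, that is, $\ip uy\ge\sigma t/(12M)=t/(3\kappa)$.
\end{proof}

Next we show that this guarantee, used adaptively, produces a well-conditioned set of responses.

\begin{lemma}\label{lem:design}
Let $A_i=\sum_{j\le i}y_jy_j^\top$, and let $u_i$ be a unit eigenvector for the least eigenvalue of $A_{i-1}$. Suppose that $\ip{u_i}{y_i}\ge a>0$ and $\|y_i\|\le b$ for all $i\le n$. If $2^{n/d}>1+2(n/d)(b/a)^2$, then $\lambda_{\min}(A_n)\ge a^2/2$.
\end{lemma}
\begin{proof}
Suppose not, and let $\Sigma_i=I+2A_i/a^2$. Since $A_{i-1}\preceq A_n$, each $u_i$ is an eigenvector of $\Sigma_{i-1}$ with eigenvalue less than $2$. Thus
\[
\frac{\det\Sigma_i}{\det\Sigma_{i-1}}=1+\frac2{a^2}\,y_i^\top\Sigma_{i-1}^{-1}y_i\ge1+\frac{\ip{u_i}{y_i}^2}{a^2}\ge2 .
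\]
By the AM--GM inequality, $2^{n/d}\le(\det\Sigma_n)^{1/d}\le\operatorname{tr}(\Sigma_n)/d\le1+2(n/d)(b/a)^2$. This contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:probe}]
The first claim follows from Lemmas~\ref{lem:induce} and~\ref{lem:push}(a). Put $a=t/(4\kappa)$ and $b=\kappa t$, and note that $t\le b\le2L/M$ and $b\le\rho$. On $B(w,2\rho)$ the maps $-P^*$ and $-\partial\psi$ are monotone, with nonempty values in $B(0,L)$. By Lemma~\ref{lem:regular}, with probability at least $1-2\beta$ the point $z$ is both $(M,t)$-regular for $P^*$ and $(M,b)$-regular for $\partial\psi$. Assume that it is. The rest of the argument is deterministic.

\emph{Conditioning.} Let $x_i=x^*(p_i)$. The vector $y_i$ is within $2\nu$ of $x_i-x_0$, and $2\nu\le t/(12\kappa)$. Lemma~\ref{lem:push} therefore gives $\ip{u_i}{y_i}\ge a$ and $\|y_i\|\le b$. Since $\kappa\ge128$ we have $n/d\le\kappa$, and so
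\[
1+2(n/d)(b/a)^2\le1+32\kappa^5<\kappa^6\le2^{n/d}.
\]
By Lemma~\ref{lem:design}, $\lambda_{\min}(A_n)\ge a^2/2$.

\emph{Residuals.} Fix $g\in\partial\psi(z)$ and $g_i\in\partial\psi(x_i)$ for $0\le i\le n$. All the $x_i$ lie in $B(z,b)$, so $\|g_i-g\|\le Mb$. Concavity gives
\[
\ip{g_i}{x_i-x_0}\le\psi(x_i)-\psi(x_0)\le\ip{g_0}{x_i-x_0}.
\]
As $\|x_i-x_0\|\le b$, the middle term is within $Mb^2$ of $\ip g{x_i-x_0}$. By (P3), $U(p_i)=\psi(x_i)$. Hence the residual $e_i=\Delta_i-\ip g{y_i}$ satisfies
\[
|e_i|\le Mb^2+2\nu+2L\nu\le2Mb^2 .
\]

\emph{Least squares.} Let $Y$ be the matrix with rows $y_i^\top$. Then $A_n=Y^\top Y$ and $\hat g-g=A_n^{-1}Y^\top e$. The operator norm of $A_n^{-1}Y^\top$ is $\lambda_{\min}(A_n)^{-1/2}$. Since $n\le d\kappa\le\kappa^2/128$, we conclude that
\[
\|\hat g-g\|\le\frac{\sqrt2}a\cdot\sqrt n\cdot2Mb^2=8\sqrt{2n}\,M\kappa^3t\le\kappa^5t=\frac1\kappa\le\theta.\qedhere
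\]
\end{proof}

\subsection{Profit Maximization}
\begin{algorithm}[h]
\caption{Learning near-optimal prices: $\Lead(\alpha,\delta)$}
Run $\Cut(1,\theta r)$, and treat each proposal $w$ as follows.
\begin{enumerate}
\item If $w\notin(1-\theta)C$, separate $w$ from $(1-\theta)C$.
\item Otherwise draw $z$ uniformly from $B(w,\rho)$ and let $(\hat g,p_0,\tilde U_0)=\Probe(z)$. Record $(p_0,\tilde U_0)$. Answer $\hat g$, or any nonzero vector if $\hat g=0$.
\end{enumerate}
Output the recorded price vector $\hat p$ with the largest recorded payoff.
\end{algorithm}

\begin{theorem}\label{thm:profit}
There is an absolute constant $c_1$ for which the following holds. Suppose that Assumptions~\ref{ass:C}--\ref{ass:v} hold and that observations are $\Lambda^{-c_1}$-accurate. Then $\Lead(\alpha,\delta)$ is efficient, makes $O(d^2\log^2\Lambda)$ observations, all at prices in $\cP$, and with probability at least $1-\delta$ outputs $\hat p$ with $U(\hat p)\ge\OPT-\alpha$.
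\end{theorem}
\begin{proof}
Choose $c_1$ so that $\Lambda^{-c_1}\le\nu$. There are at most $T=O(d\log\Lambda)$ calls to $\Probe$, and each makes $O(d\log\Lambda)$ observations. Efficiency follows from Theorem~\ref{thm:cut}. Each $z$ is drawn after its $w$ is determined. So with probability at least $1-2\beta T=1-\delta$, every call has the accuracy stated in Theorem~\ref{thm:probe}. Assume this.

Choose $x^\circ\in\Int C$ with $\psi(x^\circ)\ge\OPT-\theta$, and let $S=B((1-2\theta)x^\circ,\theta r)$. Then
\[
S\subseteq(1-2\theta)C+\theta C=(1-\theta)C.
\]
Every $x\in S$ can be written as $(1-2\theta)x^\circ+2\theta x'$ with $\|x'\|\le r/2$. Hence
\[
\psi(x)\ge(1-2\theta)(\OPT-\theta)+2\theta(\OPT-1)\ge\OPT-3\theta .
\]

By Theorem~\ref{thm:cut}, some answer removes some $x\in S$. This cannot happen in step 1. So some execution of step 2 has $\ip{\hat g}{x-w}\le0$, which includes the case $\hat g=0$. For the point $z$ of that execution and $g\in\partial\psi(z)$,
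\[
\psi(x)-\psi(z)\le\ip g{x-z}=\ip{\hat g}{x-w}+\ip{g-\hat g}{x-w}+\ip g{w-z}\le0+2\theta+L\rho=3\theta .
\]
The function $\psi$ is $L$-Lipschitz on $B(w,2\rho)$. So the price vector recorded in that execution satisfies
\[
U(p_0)=\psi(x^*(p_0))\ge\psi(z)-Lt/2\ge\OPT-7\theta.
\]
Selecting by observed payoff loses at most a further $2\nu\le\theta$. Thus $U(\hat p)\ge\OPT-8\theta=\OPT-\alpha$.
\end{proof}

Even when a call to $\Probe$ is inaccurate, the output induces an interior point and so loses at most $V$. Running with accuracy $\alpha/2$ and $\delta\le\alpha/(2V)$ therefore gives expected loss at most $\alpha$, which is the form of guarantee used in~\cite{RUW16}.

\section{General Framework of Stackelberg Games}\label{sec:general}
We now drop the market and keep the three properties.

\begin{definition}
A \emph{monotone Stackelberg instance} consists of
\begin{itemize}
\item a known compact convex set $C\subset\RR^d$ of follower actions, with $B(\bar x,r)\subseteq C\subseteq B(\bar x,R)$;
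\item a known closed convex set $\cP\subseteq\RR^d$ of leader actions;
\item an unknown response map $x^*\colon\RR^d\to C$ and an unknown payoff $U\colon\cP\to\RR$ that satisfy (P1)--(P3).
\end{itemize}
The leader knows $\bar x,r,R,V$ and $\sigma$.
\end{definition}

\begin{theorem}[Main theorem]\label{thm:main}
On every monotone Stackelberg instance with $\Lambda^{-c_1}$-accurate observations, $\Lead(\alpha,\delta)$ is efficient, plays only actions in $\cP$, and makes
\[
O(d^2\log^2\Lambda)
\]
observations. With probability at least $1-\delta$ it outputs $\hat p$ with $U(\hat p)\ge\sup_{p\in\cP}U(p)-\alpha$.
\end{theorem}
\begin{proof}
After Lemma~\ref{lem:props}, Section~\ref{sec:profit} uses only (P1)--(P3), the two balls, and separation oracles for $C$ and $\cP$. The proof of Theorem~\ref{thm:profit} therefore applies word for word.
\end{proof}
The algorithm uses payoffs only at prices that induce interior points, so the payoffs need not be accurate elsewhere.

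\subsection{A Single Follower}
In the general framework of~\cite{RUW16}, the follower maximizes $\phi(x)-\ip px$ over $C$. The function $\phi$ is differentiable, non-decreasing, $\sigma$-strongly concave and $\lambda_F$-Lipschitz. The leader's action set $\cP$ is compact and convex, and contains all $p\ge0$ with $\|p\|\le\sqrt d\lambda_F$. His best payoff $\psi(x)$ among the actions that induce $x$ is concave and $\lambda_L$-Lipschitz. Their optimization subroutine also requires $R/r=O(\sqrt d)$. The follower plays an action $x'(p)$ whose utility is within $\zeta$ of the maximum, and the leader sees $x'(p)$ and $\psi(x'(p))$.

\begin{corollary}\label{cor:ruw}
Every such game is a monotone Stackelberg instance with $V=2R\max(\lambda_F,\lambda_L)$. The conclusion of Theorem~\ref{thm:main} holds for it whenever $\zeta\le\frac12\sigma R^2\Lambda^{-2c_1}$.
\end{corollary}
\begin{proof}
Property (P1) follows as in Lemma~\ref{lem:props}. For interior $x$ we have $P^*(x)=\{\nabla\phi(x)\}$, and this vector is nonnegative with norm at most $\lambda_F\le V/R$. Since $\dist(x,\partial C)\le R$, this gives (P2). The inducing action is unique, so it is the best one, and $U(p)=\psi(x^*(p))$ for interior responses. For all responses $U(p)\le\psi(x^*(p))$, and (P3) follows by continuity of $\psi$.

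By~\eqref{eq:growth}, $\|x'(p)-x^*(p)\|\le\sqrt{2\zeta/\sigma}\le R\Lambda^{-c_1}$. Hence also $|\psi(x'(p))-\psi(x^*(p))|\le V\Lambda^{-c_1}$.
\end{proof}
We do not need the further assumption of~\cite{RUW16} that the inner loop returns the best inducing action.

For larger $\zeta$ we fall back on their two-level scheme, with cutting planes in the inner loop. The outer loop is the algorithm of Belloni, Liang, Narayanan and Rakhlin~\cite{BLNR15}. On a convex body with $R/r=O(\sqrt d)$, it maximizes a Lipschitz concave function to expected error $\eps$ from $\tilde O(d^{4.5})$ values, each accurate to $\eps/d$.

\begin{proposition}\label{prop:noisy}
There is a constant $K$ such that, in the games above, if $\alpha\ge Kd\lambda_L\sqrt{\zeta/\sigma}$, then expected loss at most $\alpha$ can be achieved with $\tilde O(d^{5.5})$ observations.
\end{proposition}
\begin{proof}
Let $\eta=2\alpha/(Kd\lambda_L)\ge2\sqrt{\zeta/\sigma}$. As in~\cite{RUW16}, the target accuracy is taken to be nontrivial, meaning that $\alpha\le2R\lambda_L$. Then $3\eta\le r/2$ for large $K$. Shrink $C$ about $\bar x$ by the factor $1-3\eta/r$ to get $C'$. This lowers the maximum of $\psi$ by at most $3\eta\lambda_LR/r$, and $B(z,3\eta)\subseteq C$ for all $z\in C'$.

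Fix $z\in C'$ and let $p_z=\nabla\phi(z)$. A response $x=x'(p)$ satisfies
\[
\ip p{x-z}-\zeta\le\phi(x)-\phi(z)\le\ip{p_z}{x-z}-\tfrac\sigma2\|x-z\|^2.
\]
So if $\|x-z\|>\eta$, then $\ip{x-z}{p_z-p}\ge\sigma\eta^2/4$. The answer $x-z$ then preserves the ball $B(p_z,\eps)$, where $\eps=\sigma\eta^2/(8R)$. The prices in this ball induce interior points, so they lie in $\cP\cap B(0,\lambda_F)$. As in Lemma~\ref{lem:induce}, $\Cut(2\lambda_F,\eps)$ finds $p\in\cP$ with $\|x'(p)-z\|\le\eta$ after $\tilde O(d)$ observations. This evaluates $\psi(z)$ to within $\lambda_L\eta$.

Run the algorithm of~\cite{BLNR15} on $C'$ with these evaluations, and induce its output $z$ in the same way. The exact response is within $2\eta$ of $z$ and hence interior, so $U(p)\ge\psi(z)-2\lambda_L\eta$. The total expected loss is $O(d\lambda_L\eta)$, which is at most $\alpha$ for large $K$.
\end{proof}

\subsection{Many Followers}
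Let the coordinates of $x$ be divided among several followers, each with her own convex action set. Follower $i$ has utility $\phi_i(x)-\ip{p_i}{x_i}$, which is concave and differentiable in her own block $x_i$. Put $F(x)=(\nabla_{x_i}\phi_i(x))_i$. The Nash equilibria are the points $x\in C$ such that
\begin{equation}\label{eq:vi}
\ip{F(x)-p}{x'-x}\le0\qquad\text{for all }x'\in C.
\end{equation}
The field $F$ need not be a gradient, in which case the Lagrangian used in~\cite{RUW16} is not available.

\begin{lemma}\label{lem:vi}
Let $C\subseteq B(\bar x,R)$ be a convex body. Let $F\colon C\to\cP$ be continuous, with $\|F\|\le V/R$ and $\ip{F(x)-F(x')}{x'-x}\ge\sigma\|x-x'\|^2$ for all $x,x'\in C$. Then~\eqref{eq:vi} has a unique solution $x^*(p)$ for each $p$, and (P1) and (P2) hold.
\end{lemma}
\begin{proof}
The solutions are the fixed points of $x\mapsto\Pi_C(x+F(x)-p)$, where $\Pi_C$ is the Euclidean projection. One exists by Brouwer's theorem. If $x$ solves~\eqref{eq:vi} for $p$ and $x'$ solves it for $q$, adding the two inequalities gives
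\[
\ip{x-x'}{q-p}\ge\ip{F(x)-F(x')}{x'-x}\ge\sigma\|x-x'\|^2.
\]
This proves uniqueness and (P1). For interior $x$ we have $P^*(x)=\{F(x)\}$, which gives (P2).
\end{proof}
Theorem~\ref{thm:main} therefore applies to these games whenever the leader's payoff satisfies (P3).

\section{Optimal Traffic Routing from Revealed Behavior}
Consider a nonatomic routing game on a directed acyclic graph with $m$ edges, with known commodities of total demand $1$. Let $\cF\subseteq[0,1]^m$ be the polytope of feasible edge flows. Suppose that, within its affine hull, $\cF$ contains a known ball of radius $r$ and center $\bar f$. With one commodity we can take $r=1/m$, by letting $\bar f$ be the average of at most $m$ source--sink paths that cover all usable edges.

The latencies are given by an unknown continuous map $\ell\colon\cF\to[0,1]^m$, so the delay on an edge may depend on the whole flow. The social cost is $\Psi(f)=\ip{\ell(f)}f$. Under tolls $\tau$, a Wardrop equilibrium is a flow $f$ with $\ip{\ell(f)+\tau}{f'-f}\ge0$ for all $f'\in\cF$. The authority observes this flow and its social cost.

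\begin{assumption}\label{ass:route}
The function $\Psi$ is convex, and $\ip{\ell(f)-\ell(f')}{f-f'}\ge\sigma\|f-f'\|^2$ for all $f,f'\in\cF$.
\end{assumption}
This holds for the latencies in~\cite{RUW16}, where $\ell_e$ is a convex function of $f_e$ alone and $\ell_e'\ge\sigma$. Their bounds for this problem are $\tilde O(m^{11.5}/\alpha^4)$ and, with exact feedback, $\tilde O(m^{6.5})$.

\begin{corollary}
Under Assumption~\ref{ass:route}, with $\alpha,\sigma,r,\delta\le1/2$, the authority can find tolls whose equilibrium has social cost at most $\min_\cF\Psi+\alpha$, with probability at least $1-\delta$. It uses only nonnegative tolls and makes $O\bigl(m^2\log^2\frac m{\alpha\sigma r\delta}\bigr)$ observations.
\end{corollary}
\begin{proof}
Let $C=\cF-\bar f$, and work in the span $W$ of $C$. Take $\cP=W$, $R=\sqrt m$, $V=m$ and $F(x)=-\Pi_W\ell(\bar f+x)$. The equilibrium condition is~\eqref{eq:vi} with $p=\Pi_W\tau$. Lemma~\ref{lem:vi} gives (P1) and (P2), and (P3) holds with $\psi(x)=-\Psi(\bar f+x)$. So Theorem~\ref{thm:main} applies.

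It remains to implement each $p\in W$ by nonnegative tolls. Number the vertices in topological order, and let $\chi_e=j-i\ge1$ for the edge $e=(i,j)$. The sum of $\chi$ along a path depends only on its endpoints. Hence $\ip\chi f$ is constant on $\cF$, and $\chi\perp W$. The tolls $\tau=p+\|p\|_\infty\chi$ are nonnegative and satisfy $\Pi_W\tau=p$.
\end{proof}
Acyclicity is what lets us induce every interior flow. When latencies are positive, nonnegative tolls cannot make a commodity travel around a cycle.

\section{A Nearly Matching Lower Bound}
We use the following result, rescaled to Lipschitz constant $1$.

\begin{theorem}[\cite{ZZQL26}]\label{thm:zo}
There is a constant $c_2\in(0,1]$ for which the following holds for all large $d$. Suppose that a randomized algorithm, given exact values of any convex $1$-Lipschitz function $f$ on $B(0,1)\subset\RR^d$, finds with probability at least $1/2$ a point of the ball whose value is within $c_2/\sqrt d$ of $\min f$. Then it makes $\Omega(d^2/\log d)$ queries in the worst case.
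\end{theorem}

\begin{theorem}\label{thm:lower}
Let $C=[0,2]^d$ and $\alpha=c_2/(2\sqrt d)$. There is a fixed CES valuation $v$, with modulus of strong concavity $\Omega(d^{-3/2})$, for which the following holds. Suppose that a randomized algorithm finds $\alpha$-optimal prices with probability at least $1/2$ for every nonnegative, non-decreasing, convex and $10\sqrt d$-Lipschitz cost. Then it makes $\Omega(d^2/\log d)$ observations in the worst case, even if it knows $v$ and the observations are exact.
\end{theorem}
\begin{proof}
Let $\eps=2\alpha$, and let $f$ be as in Theorem~\ref{thm:zo}. At the price of one query we may assume that $f(0)=0$, so $|f|\le1$.

We first extend $f$ to $\RR^d$ by the standard perspective construction. Let $\pi(y)=\max(1,\|y\|)$. On the convex set $\{(y,s):s\ge\pi(y)\}$, the function $sf(y/s)$ is jointly convex and $1$-Lipschitz in $y$. It is $2$-Lipschitz in $s$, because for $s\le s'$,
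\[
|s'f(y/s')-sf(y/s)|\le(s'-s)+s\|y\|\Bigl(\frac1s-\frac1{s'}\Bigr)\le2(s'-s).
\]
So $H(y,s)=sf(y/s)+2(s-1)$ is non-decreasing and $4$-Lipschitz in $s$. It follows that
\[
\bar f(y)=H(y,\pi(y))=\min_{s\ge\pi(y)}H(y,s)
\]
is convex and $5$-Lipschitz. It agrees with $f$ on the ball, and it satisfies $\bar f(y)\ge f(y/\pi(y))$. One query to $f$ evaluates it.

Let $\gamma=\eps/(40d)$ and $k=1-\gamma$, and define
\[
v(x)=\frac5k\sum_jx_j^k,\qquad c(x)=5\sum_jx_j+\bar f(x-\mathbf 1)-\bar f(-\mathbf 1).
\]
The valuation is homogeneous of degree $k$. It is $\gamma$-strongly concave on $C$, since $5\gamma s^{k-2}\ge\gamma$ for $s\in(0,2]$. The cost is convex, non-decreasing and $10\sqrt d$-Lipschitz, and $c(0)=0$. After one query to find $\bar f(-\mathbf 1)$, each observation can be simulated with one query to $f$.

For $s\in[0,2]$, the mean value theorem in the exponent gives $|s^k-s|\le2\gamma$. So on $C$ the function $\psi=kv-c$ is within $10d\gamma=\eps/4$ of $\bar f(-\mathbf 1)-\bar f(x-\mathbf 1)$. Let $p$ be $\alpha$-optimal and put $y=x^*(p)-\mathbf 1$. By Lemma~\ref{lem:props},
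\[
\psi(x^*(p))\ge U(p)\ge\max_C\psi-\eps/2.
\]
Since $B(\mathbf 1,1)\subseteq C$, this gives $f(y/\pi(y))\le\bar f(y)\le\min f+\eps$. The bound now follows from Theorem~\ref{thm:zo}.
\end{proof}
These instances have $\Lambda=\poly(d)$ for constant $\delta$, so Theorem~\ref{thm:profit} solves them with $O(d^2\log^2d)$ observations. The two bounds differ by a factor of $O(\log^3d)$.

\section{Conclusion}
At high accuracy, the query complexity of optimizing from revealed preferences feedback is $\tilde\Theta(d^2)$. We leave two questions open. First, our algorithm uses randomness to avoid actions at which the follower is stiff. With direct control and exact values, $\tilde O(d^2)$ queries suffice deterministically~\cite{Pro96}; is the same true through prices? Second, can a near-quadratic bound be achieved at the noise level allowed in~\cite{RUW16}? Our finite differences are taken at far too small a scale for that.

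\begin{thebibliography}{99}\small
\bibitem{BBS15} S. Barman, U. Bhaskar and C. Swamy. Computing optimal tolls in routing games without knowing the latency functions. arXiv:1505.04897, 2015.
\bibitem{BLNR15} A. Belloni, T. Liang, H. Narayanan and A. Rakhlin. Escaping the local minima via simulated annealing: optimization of approximately convex functions. COLT, 2015.
\bibitem{BLSS14} U. Bhaskar, K. Ligett, L. J. Schulman and C. Swamy. Achieving target equilibria in network routing games without knowing the latency functions. FOCS, 2014.
\bibitem{BE16} S. Bubeck and R. Eldan. Multi-scale exploration of convex functions and bandit convex optimization. COLT, 2016.
\bibitem{CDM24} G. Carlier, A. Delalande and Q. M\'erigot. Quantitative stability of the pushforward operation by an optimal transport map. \emph{Foundations of Computational Mathematics}, 2024.
\bibitem{DHK08} V. Dani, T. P. Hayes and S. M. Kakade. Stochastic linear optimization under bandit feedback. COLT, 2008.
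\bibitem{FP26} M. Fischer and D. Paccagnan. Black-box followers, white-box leaders: partial zeroth-order methods for MPECs. arXiv:2605.16685, 2026.
\bibitem{JMT18} Z. Ji, R. Mehta and M. Telgarsky. Social welfare and profit maximization from revealed preferences. WINE, 2018. arXiv:1711.02211.
\bibitem{Ker26} P. Kerger. Closing the oracle-complexity gap in derivative-free convex optimization: a near-quadratic lower bound from exact function values. arXiv:2607.13335, 2026.
\bibitem{LSV18} Y. T. Lee, A. Sidford and S. S. Vempala. Efficient convex optimization with membership oracles. COLT, 2018. arXiv:1706.07357.
\bibitem{LSW15} Y. T. Lee, A. Sidford and S. C. Wong. A faster cutting plane method and its implications for combinatorial and convex optimization. FOCS, 2015.
\bibitem{MCSRM23} C. Maheshwari, J. Cheng, S. S. Sastry, L. Ratliff and E. Mazumdar. Follower agnostic methods for Stackelberg games. arXiv:2302.01421, 2023.
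\bibitem{Mig76} F. Mignot. Contr\^ole dans les in\'equations variationelles elliptiques. \emph{Journal of Functional Analysis} 22, 1976.
\bibitem{Min62} G. J. Minty. Monotone (nonlinear) operators in Hilbert space. \emph{Duke Mathematical Journal} 29, 1962.
\bibitem{Pro96} V. Yu. Protasov. Algorithms for approximate calculation of the minimum of a convex function from its values. \emph{Mathematical Notes} 59, 1996.
\bibitem{RSUW17} A. Roth, A. Slivkins, J. Ullman and Z. S. Wu. Multidimensional dynamic pricing for welfare maximization. EC, 2017. arXiv:1607.05397.
\bibitem{RUW16} A. Roth, J. Ullman and Z. S. Wu. Watch and learn: optimizing from revealed preferences feedback. STOC, 2016. arXiv:1504.01033.
\bibitem{Vai96} P. M. Vaidya. A new algorithm for minimizing convex functions over convex sets. \emph{Mathematical Programming} 73, 1996.
\bibitem{ZZQL26} H. Zhang, C. Zhang, Z. Qi and Z. Lin. Near-optimal lower bounds for randomized algorithms in exact value zeroth-order convex optimization. arXiv:2607.16558, 2026.
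\end{thebibliography}

\end{document}
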